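# Sharp capacity and dimension bounds for uniformly perfect sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rainio, Sugawa and Vuorinen proved that the conformal capacity density of a $c$-uniformly perfect set in $\mathbb R^n$ is at least a quantity of order $(\log 1/c)^{-n}$. We prove an explicit bound of order $(\log 1/c)^{1-n}$ with the best leading coefficient, and we determine the extremal modulus up to $o(1)$ as $c\to0$. We also find the asymptotically best constant in their inequality for two uniformly perfect plates. Finally, we improve their Hausdorff dimension bound to one that is optimal among compact metric spaces for every $c\le 1/3$.

## 1. Known and new results

Write $d(E)$ for diameter and $d(E,F)$ for distance. For $0<c<1$, a compact metric space $E$ with at least two points is *$c$-uniformly perfect* if
$$\{x\in E: cr<d(x,a)<r\}\ne\emptyset\qquad(a\in E,\ 0<r<d(E)/2).$$
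As in [RSV], $\mathrm{UP}_n(c)$ is the class of such subsets of $\mathbb R^n$, $n\ge2$. Let $\omega$ be the area of the unit sphere, let $e$ be a unit vector, and put
$$p=\frac1{n-1},\quad q=1+p,\quad \alpha=2^{-p},\quad \gamma=\frac1{1-\alpha},\quad \Gamma=2\gamma+2^{-q},\quad L=\log\frac1c .$$
The letter $C$ denotes positive constants depending only on $n$.

For a compact subset $A$ of a bounded open set $G$, let $\operatorname{cap}(G,A)$ be the infimum of $\int|\nabla u|^n$ over Lipschitz functions $u$ equal to $0$ on $A$ and to $1$ off $G$. Define
$$\operatorname{mod}(G,A)=\big(\operatorname{cap}(G,A)/\omega\big)^{-p},\qquad \operatorname{cap}(a,E,r)=\operatorname{cap}\big(B(a,2r),E\cap\bar B(a,r)\big).$$
We also use the reduced modulus at infinity and the associated capacity (see, for example, [X]):
$$V(A)=\lim_{R\to\infty}\big(\operatorname{mod}(B(0,R),A)-\log R\big),\qquad \operatorname{Cap}A=\exp(-V(A)).$$
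For $n=2$, $V$ is the minimal logarithmic energy and $\operatorname{Cap}$ is logarithmic capacity.

### Previous results

*Capacity density.* Järvi and Vuorinen [JV] characterized uniform perfectness by a positive lower bound for $\operatorname{cap}(a,E,r)$. Related modulus bounds are due to Lazareva [La]. The main theorem of [RSV] (Theorem 1.2) is the explicit bound
$$\operatorname{cap}(a,E,r)\ge\frac1{2\cdot3^nM_1(n,\beta)},\qquad \beta=\frac{\log2}{\log(3/c)},\tag{1}$$
where $M_1(n,\beta)\ge (2(n-1)/\beta)^n$. It has order $L^{-n}$.

In the plane, Pommerenke [P] proved $\operatorname{Cap}(E\cap\bar B(a,r))\ge c^2r/32$. This is still the bound used in [KK], where it is extended to logarithmic *energy* in $\mathbb R^n$, a different quantity from $V$ when $n\ge3$.

*Two plates.* Theorem 1.5 of [RSV] says that if $G$ is a bounded domain, $E\subset G$, and $E,\partial G\in\mathrm{UP}_n(c)$, then
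$$\operatorname{cap}(G,E)\ge s\log\big(1+d(E)/d(E,\partial G)\big)\tag{2}$$
for some $s=s(n,c)>0$.

*Dimension.* It is shown in [RSV] that $\dim_HE\ge\beta$. Sugawa's planar bound [S] is $\log2/\log(1+2/c)$. The same exponent appears for the lower Assouad dimension of metric spaces in [B, Proposition 8.2].

### New results

**Theorem A.**

(i) If $E\in\mathrm{UP}_n(c)$, $a\in E$ and $0<r\le d(E)/2$, then
$$\operatorname{Cap}(E\cap\bar B(a,r))\ge (c/5)^{\gamma}\,r,\qquad \operatorname{cap}(a,E,r)\ge\omega\Big(\gamma\log\frac5c+\log2\Big)^{1-n}.$$
For $n=2$, the number $5$ can be replaced by $4$. The second inequality holds for all $r\le d(E)$ with $\log4$ in place of $\log 2$.

(ii) The limit
$$b_n=\lim_{\rho\to0}\rho^{-\alpha}\operatorname{Cap}\big(\bar B(0,\rho)\cup\bar B(e,\rho)\big)$$
exists in $(0,\infty)$, and $b_2=1$. With infima over $E\in\mathrm{UP}_n(c)$, $a\in E$ and $0<r\le d(E)/2$, we have, as $c\to0$,
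$$\inf\frac{\operatorname{Cap}(E\cap\bar B(a,r))}{r}=(1+o(1))(b_nc)^\gamma,$$
$$\inf\operatorname{cap}(a,E,r)=\omega\Big(\gamma\log\frac1{b_nc}+\log2+o(1)\Big)^{1-n}.$$

Thus $\gamma$ is the exact $n$-dimensional counterpart of Pommerenke's exponent $2$, and the asymptotically best replacement for his constant $1/32$ is $1$. The order $L^{1-n}$ alone could also be obtained from Wolff's inequality [HW], but not the exact coefficient.

The gain over (1) is not only asymptotic. Let $\Omega_n=\omega/n$. Since $\gamma\le2(n-1)$, part (i) gives at least $n\Omega_n\big(\beta/(3n-3)\big)^{n-1}$ for all $n$ and $c$. The proof of (1) gives at most $\Omega_n\big(\beta/(6n-6)\big)^n$. Here we have restored a factor $\Omega_n$ that is dropped in the simplification of the constant $d_n$ in Section 5 of the arXiv version of [RSV].

For disjoint compact sets $E,F$, let $M(E,F)$ be the infimum of $\int|\nabla u|^n$ over locally Lipschitz $u$ with $u=0$ on $E$ and $u=1$ on $F$.

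**Theorem B.** Let $E,F\in \mathrm{UP}_n(c)$ be disjoint. Put $t=\min\{d(E),d(F)\}/d(E,F)$ and $\Lambda=2+\log(5/c)$. Then
$$M(E,F)\ge\frac{\omega\,\Gamma^{1-n}}{1+C\Lambda^{-1/q}}\cdot\frac{\log(1+t)}{\Lambda^n},\tag{3}$$
$$M(E,F)\ge C^{-1}\big(\Lambda+\log^+(1/t)\big)^{1-n}.\tag{4}$$
The best constant in (2) satisfies $s(n,c)\sim\omega\,\Gamma^{1-n}L^{-n}$ as $c\to0$. In the plane, $s(2,c)\sim 8\pi/(17L^2)$.

For small $t$, (4) replaces the linear decay in (2) by logarithmic decay.

Let $\mathcal H^s_\infty(A)=\inf\sum d(U_i)^s$, where the infimum is over countable covers of $A$.

**Theorem C.** Let $X$ be a $c$-uniformly perfect compact metric space, and put
$$s_c=\min\Big\{\frac{\log2}{\log(1+1/c)},\ \frac{\log3}{\log(3+2/c)}\Big\}.$$
For $a\in X$, $0<r\le d(X)/2$ and $0<s\le s_c$,
$$\mathcal H^s_\infty(\bar B(a,r))\ge\Big(\frac{cr}{1+c}\Big)^s\ge\frac{r^s}2 .$$
Hence $\dim_HX\ge s_c$. If $c\le1/3$, then $s_c=\log2/\log(1+1/c)$, and this equals the infimum of $\dim_H X$ over all such spaces. For these $c$, the infimum over $\mathrm{UP}_n(c)$ lies between $s_c$ and $\log2/\log(1/c)$.

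For every $c$ one has $s_c>\log2/\log(1+2/c)>\beta$.

We do not find the exact capacity extremals for fixed $c$, or a closed form for $b_n$ when $n\ge3$. We do not claim that $s_c$ is optimal for $c>1/3$.

## 2. Preliminaries

Put $D(u;U)=\omega^{-1}\int_U|\nabla u|^n$ and $D(u)=D(u;\mathbb R^n)$.

Suppose that $\operatorname{mod}(G,A)<\infty$, that $u\le h_0$ on $\partial A$, and that $u\ge h_1$ on $\partial G$. Truncation gives
$$h_1-h_0\le D\big(u;(G\setminus A)\cap\{h_0<u<h_1\}\big)^{1/n}\operatorname{mod}(G,A)^{1/q}.\tag{5}$$
By Young's inequality, for every $\kappa>0$,
$$n\kappa^{n-1}(h_1-h_0)-D(u;G\setminus A)\le(n-1)\kappa^n\operatorname{mod}(G,A).\tag{6}$$

Optimizing in $h$ shows that $(n-1)\operatorname{mod}(G,A)=\sup(nh-D(u))$, taken over all $h$ and all $u$ equal to $0$ on $A$ and to $h$ off $G$. Adding test functions gives the series law
$$\operatorname{mod}(G',A)\ge\operatorname{mod}(G,A)+\operatorname{mod}(G',\bar G)\qquad(\bar G\subset G').$$
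Since $\operatorname{mod}(B(z,R),\bar B(z,r))=\log(R/r)$, the quantity $\operatorname{mod}(B(z,R),A)-\log R$ increases with $R$. Its limit is $V(A)$ for every centre $z$. In particular,
$$V(A)\ge V(\bar G)+\operatorname{mod}(G,A),\qquad \operatorname{mod}(B(z,R),A)\le V(A)+\log R.\tag{7}$$
The function $V$ decreases as $A$ increases, and $V(\rho A)=V(A)-\log\rho$.

For fixed $z$ and $R_0$ with $A\subset B(z,R_0)$, it follows that
$$(n-1)V(A)=\sup J(u),\qquad J(u)=nh-D(u)-(n-1)\log R.\tag{8}$$
Here the supremum is over $R\ge R_0$, $h\in\mathbb R$, and Lipschitz $u$ equal to $0$ on $A$ and to $h$ off $B(z,R)$.

Let $m_x(\rho)$ and $o_x(\rho)$ be the mean and the oscillation of $u$ on the sphere $S(x,\rho)$. We use two standard facts.

**(F1)** For almost every $\rho$,
$$|\rho\, m_x'(\rho)|^n+C^{-1}o_x(\rho)^n\le\rho\,\frac{d}{d\rho}D(u;B(x,\rho)).$$
Indeed, $|\nabla u|^n$ is at least the sum of the $n$th powers of the lengths of its radial and tangential parts. Apply Jensen's inequality to the first. Apply Morrey's inequality on the $(n-1)$-sphere (Gehring's oscillation lemma) to the second.

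**(F2)** Let $U$ be a bounded Lipschitz domain and $S\subset\bar U$ a sphere. The means of $u$ on $S$ and on $U$ differ by at most a constant times $D(u;U)^{1/n}$. The constant depends only on the similarity class of $U$ and on a lower bound for $d(S)/d(U)$. This is the trace inequality combined with Poincaré's inequality.

## 3. Proof of Theorem A(i)

The exponent $\gamma=\sum_{j\ge0} 2^{-jp}$ is the nonlinear resistance of a binary tree. Comparisons of capacities with trees [ARSW] or with Wolff potentials [HW] hold up to multiplicative constants, and such a constant would change the exponent in Theorem A. We therefore prove a Wolff-type inequality with constant $1$.

Let $\varphi(s)=1$ for $s\le1$ and $\varphi(s)=\frac12s^{1-n}$ for $s>1$.

**Lemma 1.** Let $\mu$ be a probability measure on a compact set $A$, and put $\Phi_y(t)=\int\varphi(|y-z|/t)\,d\mu(z)$. Then
$$V(A)\le\int\!\!\int_0^1\Phi_y(t)^p\,\frac{dt}t\,d\mu(y).$$

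*Proof.* Let $k(x)=x/|x|^n$ and $X(x)=\int k(x-z)\,d\mu(z)$. This integral converges absolutely for almost every $x$.

Let $A\subset B(0,R_0)$ and $R>R_0$, and let $u$ be admissible for $(B(0,R),A)$. Integration along rays gives $\int\nabla u(x)\cdot k(x-z)\,dx=\omega$ for $z\in A$. Hence $\int\nabla u\cdot X=\omega$, and Hölder's inequality yields
$$\operatorname{mod}(B(0,R),A)\le\omega^{-1}\int_{B(0,R)}|X|^q.$$

Write $\theta=(x-y)/|x-y|$. Since $p\le1$, at almost every point where $X\neq0$ we have
$$|X|^q=\int k(x-y)\cdot X\,|X|^{p-1}\,d\mu(y)\le\int|x-y|^{1-n}(\theta\cdot X)_+^p\,d\mu(y).$$
Tonelli's theorem, polar coordinates about $y$, and Jensen's inequality give
$$\operatorname{mod}(B(0,R),A)\le\int\!\!\int_0^{R+R_0}\Big(\frac1\omega\int_{S(y,t)}(\theta\cdot X)_+\,dS\Big)^p\frac{dt}t\,d\mu(y).$$

Now $\omega^{-1}\int_{S(y,t)}(\theta\cdot k(x-z))_+\,dS(x)$ is the proportion of rays from $z$ that exit $B(y,t)$. It is at most $1$. If $\tau=t/|y-z|<1$, it is the measure of a spherical cap:
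$$c_n\int_0^\tau\frac{v^{n-2}\,dv}{\sqrt{1-v^2}}\le\tau^{n-1}c_n\int_0^1\frac{v^{n-2}\,dv}{\sqrt{1-v^2}}=\frac{\tau^{n-1}}2,$$
where $c_n$ is the normalizing constant. So the expression in parentheses is at most $\Phi_y(t)$. Use $\Phi_y\le1$ for $t\ge1$, subtract $\log R$, and let $R\to\infty$. ∎

**Lemma 2.** Let $E\in\mathrm{UP}_n(c)$ and $0<\rho\le d(E)/2$.

(a) For $a\in E$, $V(E\cap\bar B(a,\rho))\le\gamma\log(5/c)-\log\rho$. If $n=2$, then $5$ can be replaced by $4$.

(b) If $a_1,\dots,a_k\in E$ have mutual distances at least $3\rho$, then
$$V\Big(E\cap\bigcup_i\bar B(a_i,\rho)\Big)\le k^{-p}\gamma L-\log\rho+C.$$

*Proof.* Scale so that $\rho=1$, and put $\lambda=c/4$. We use Pommerenke's Cantor construction. Given $x\in E$ and $r\le1$, choose $x'\in E$ with $3cr/4<|x-x'|<3r/4$. The balls $\bar B(x,\lambda r)$ and $\bar B(x',\lambda r)$ lie in $\bar B(x,r)$ and are more than $\lambda r$ apart.

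Iterate this, starting from $\bar B(a,1)$. Let $\mu$ give mass $2^{-i}$ to each ball of generation $i$. Its support lies in $E\cap \bar B(a,1)$. For each $y$ in the support, $\mu$ splits into pieces of mass $2^{-i}$ at distance greater than $\lambda^i$ from $y$, for $i\ge1$.

Therefore, for $j\ge0$ and $\lambda^{j+1}\le t<\lambda^j$,
$$\Phi_y(t)\le2^{-j}+\frac12\sum_{i=1}^j2^{-i}(t/\lambda^i)^{n-1}\le2^{-j}\big(1+\xi\,(t/\lambda^j)^{n-1}\big),\qquad \xi=\frac1{2-4\lambda^{n-1}}\le1.$$
Using $(1+x)^p\le1+px$ and summing over $j$, we obtain
$$\int_0^1\Phi_y(t)^p\frac{dt}t\le\gamma\big(\log(4/c)+p^2\xi\big).\tag{9}$$

If $n\ge3$, then $p^2\xi\le1/7<\log(5/4)$, and Lemma 1 gives (a). If $n=2$, the logarithmic energy of $\mu$ is at most $\sum_{i\ge1}2^{-i}\,i\log(1/\lambda)=2\log(4/c)$, which gives (a).

For (b), average the $k$ measures constructed in the $k$ balls. These balls are at distance at least $1$ from each other. For $t<1$, the function $\Phi_y$ of the average is therefore at most $k^{-1}\Phi_y^*(t)+t^{n-1}$, where $\Phi^*_y$ belongs to the measure in the ball containing $y$. Its $p$th power is at most $k^{-p}\Phi_y^*(t)^p+t$. Apply (9) and Lemma 1. ∎

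Theorem A(i) follows from Lemma 2(a) and (7). For $r\le d(E)$, take $\rho=r/2$.

## 4. Proof of Theorem A(ii)

We first compute $V$ for the union of two small sets, with an error that is uniform in their shapes. All sets $A$ and $A_i$ in Lemmas 3–5 are compact and have finite $V$.

**Lemma 3.** Let $A\subset\bar B(x,\eta)$, $R\ge2\eta$ and $\kappa\in\{\alpha,1\}$. If $u$ is Lipschitz and vanishes on $A$, then
$$n\kappa^{n-1}m_x(R)-D(u;B(x,R))+C^{-1}\int_{2\eta}^Ro_x(\rho)^n\frac{d\rho}\rho\le(n-1)\kappa^n\big(V(A)+\log R\big)+C.$$

*Proof.* Put $Y(\rho)=1+D(u;B(x,2\eta)\setminus B(x,\rho))$. Then $\int_\eta^{2\eta}(-Y')Y^{-3/2}\,d\rho\le2$. By (F1), some $\rho\in(\eta,2\eta)$ satisfies $o_x(\rho)^n\le CY(\rho)^{3/2}$.

Also $|m_x(2\eta)-m_x(\rho)|\le Y(\rho)^{1/n}$, by (F1) and Hölder's inequality. Writing $Y=Y(\rho)$, we get
$$m_x(2\eta)\le\min_{S(x,\rho)}u+CY^{3/(2n)}.$$
Apply (6) and (7) in $B(x,\rho)$:
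$$n\kappa^{n-1}m_x(2\eta)-D(u;B(x,2\eta))\le(n-1)\kappa^n\big(V(A)+\log2\eta\big)+CY^{3/(2n)}-Y+1.$$
The sum of the last three terms is at most $C$, because $3/(2n)<1$. This proves the case $R=2\eta$.

For larger $R$, integrate $n\kappa^{n-1}\rho m_x'\le|\rho m_x'|^n+(n-1)\kappa^n$ against $d\rho/\rho$ over $(2\eta,R)$, and use (F1). ∎

**Lemma 4.** If $A\subset\bar B(x,\eta)$ and $r>2\eta$, then
$$\operatorname{mod}(B(x,r),A)\ge V(A)+\log r-C\Big(\log\frac r{2\eta}\Big)^{-1/n}.$$

*Proof.* Let $0<\varepsilon<1$. In (8), with $z=x$ and $R_0=r$, choose $u$ with $J(u)\ge(n-1)V(A)-\varepsilon$. Lemma 3 with $\kappa=1$ gives $\int_{2\eta}^r o_x^n\,d\rho/\rho\le C$. Hence some $\rho\in(2\eta,r)$ has
$$o_x(\rho)\le\delta:=C\Big(\log\frac r{2\eta}\Big)^{-1/n}.$$
Apply (6) with $\kappa=1$ to $(B(x,\rho),A)$ and to $(B(x,R),\bar B(x,\rho))$, and add:
$$J(u)\le(n-1)\big(\operatorname{mod}(B(x,\rho),A)-\log\rho\big)+n\delta.$$
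The right side does not decrease when $\rho$ is replaced by $r$. Let $\varepsilon\to0$. ∎

Put $x_0=0$ and $x_1=e$. For $0<r\le1/4$, let
$$Z_r=\bar B(x_0,r)\cup\bar B(x_1,r),\qquad W(r)=V(Z_r)+\alpha\log r .$$

**Lemma 5.** The limit $w=\lim_{r\to0}W(r)$ exists and is finite. There is a function $\delta(\eta)$, depending only on $n$ and tending to $0$ as $\eta\to0$, with the following property. If $A_i\subset\bar B(x_i,\eta)$ and $\eta<1/16$, then
$$\alpha\min_iV(A_i)+w-\delta(\eta)\le V(A_0\cup A_1)\le\alpha\max_iV(A_i)+w+\delta(\eta).$$

*Proof.* Let $A=A_0\cup A_1$ and $v=\max_iV(A_i)$. Capacities of condensers in disjoint balls add. So (7) gives, for $\eta<r\le1/4$,
$$V(A)\ge W(r)+\alpha\min_i\big(\operatorname{mod}(B(x_i,r),A_i)-\log r\big).\tag{10}$$
Taking $A=Z_\eta$ shows that $W(\eta)\ge W(r)$. Thus $w$ exists in $(-\infty,\infty]$ and $W\le w$.

Let $u$ be as in (8), with $z=e/2$ and $R_0=2$. Apply (F2) to $U=B(z,2)\setminus Z_{1/4}$ to get
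$$|m_{x_i}(1/4)-m_z(2)|\le CD(u;U)^{1/n}.$$
By (F1) and Young's inequality,
$$n(h-m_z(2))\le D(u;\mathbb R^n\setminus B(z,2))+(n-1)\log(R/2).$$
Since $CD^{1/n}-D$ is bounded above for $D\ge0$, these imply
$$n\Big(h-\frac{m_{x_0}(1/4)+m_{x_1}(1/4)}2\Big)-D(u;\mathbb R^n\setminus Z_{1/4})-(n-1)\log R\le C.$$
Add Lemma 3 for both balls $B(x_i,1/4)$, with $\kappa=\alpha$. As $\alpha^{n-1}=1/2$, the result is
$$J(u)+C^{-1}\int_{2\eta}^{1/4}\big(o_{x_0}^n+o_{x_1}^n\big)\frac{d\rho}\rho\le(n-1)\alpha v+C.\tag{11}$$
For $A=Z_\eta$ this gives $W(\eta)\le C$, so $w$ is finite. The lower bound in the lemma now follows from (10) with $r=\sqrt\eta$ and Lemma 4.

For the upper bound we may assume $V(A)\ge\alpha v+w$. Choose $u$ with $J(u)\ge(n-1)V(A)-\varepsilon$, where $0<\varepsilon<1$. By (11), there is $r\in(2\eta,1/4)$ at which both oscillations are at most $\delta=C(\log(1/(8\eta)))^{-1/n}$.

Let $h_i=\min_{S(x_i,r)}u$. By (6) with $\kappa=\alpha$, and (7),
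$$\frac n2h_i-D(u;B(x_i,r))\le(n-1)\frac\alpha2(v+\log r),\qquad i=0,1.$$
Average $u$ with its reflection in the hyperplane bisecting $[x_0,x_1]$. The average equals $h$ off $B(z,R)$ and is at most $\frac12(h_0+h_1)+\delta$ on $\partial Z_r$. By convexity, its energy outside $Z_r$ is at most that of $u$. So (6) and (7) give
$$n\Big(h-\frac{h_0+h_1}2-\delta\Big)-D(u;\mathbb R^n\setminus Z_r)\le(n-1)\big(V(Z_r)+\log R\big).$$
Adding the three inequalities yields $J(u)\le(n-1)(\alpha v+W(r))+n\delta$. Use $W(r)\le w$ and let $\varepsilon\to0$. ∎

Thus $b_n=\exp(-w)$. For $n=2$, consider measures with masses $m$ and $1-m$ on the two discs of $Z_r$. Their least logarithmic energy is $(m^2+(1-m)^2)\log(1/r)+O(r)$. Hence $w=0$ and $b_2=1$.

Let $v(c)$ be the supremum of $V(E\cap\bar B(a,r))+\log r$ over the triples in Theorem A(ii). It is finite by Lemma 2. We show that
$$v(c)=\gamma(L+w)+o(1).\tag{12}$$

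**Upper bound.** Fix $\eta<1/16$. Take such a triple, scale so that $r=1$, and put $A=E\cap\bar B(a,1)$. Choose $x\in E$ with
$$c(1-2\eta)<\ell:=|x-a|<1-2\eta.$$
Below, $C_\eta$ depends only on $n$ and $\eta$.

*Case 1: $\ell\ge1/3$.* Lemma 2(b), applied to $a,x$ with $\rho=\eta$, gives $V(A)\le\alpha\gamma L+C_\eta$.

*Case 2: $\ell<1/3$, and there are $z\in E$ and $y\in\{a,x\}$ with $\eta\ell<|z-y|\le(1-\eta)\ell$.* The points $a,x,z$ have mutual distances at least $\eta\ell$. The balls of radius $\eta\ell/3$ about them lie in $\bar B(a,1)$. Lemma 2(b) gives $V(A)\le(1+3^{-p}\gamma)L+C_\eta$.

*Case 3: neither case holds.* For $y\in\{a,x\}$, the set $A_y=E\cap\bar B(y,(1-\eta)\ell)$ lies in $\bar B(y,\eta\ell)$, and hence in $A$. By the definition of $v(c)$,
$$V(A_y)\le v(c)-\log((1-\eta)\ell).$$
Lemma 5, rescaled by $\ell$, gives
$$V(A)\le L+\alpha v(c)+w+\delta'(\eta),$$
where $\delta'(\eta)\to0$ as $\eta\to0$, independently of $c$.

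Since $\gamma=1+\alpha\gamma$, the number $\gamma'=\max\{\alpha\gamma,\,1+3^{-p}\gamma\}$ is smaller than $\gamma$. Taking the supremum over triples and using $v(c)<\infty$, we get
$$v(c)\le\max\big\{\gamma'L+C_\eta,\ \gamma(L+w+\delta'(\eta))\big\}.$$
Letting $c\to0$ and then $\eta\to0$ proves the upper bound in (12).

**Lower bound.** Identify $\mathbb R$ with $\mathbb Re$. For $\lambda<1/2$, let $K_\lambda\subset[0,1]$ be the Cantor set satisfying
$$K_\lambda=\lambda K_\lambda\cup(1-\lambda+\lambda K_\lambda).$$
From each point of $K_\lambda$, every distance $(1-\lambda)\lambda^k$, $k\ge0$, is attained in $K_\lambda$, by changing one digit. Hence $K_\lambda\in\mathrm{UP}_n(c)$ for $c<\lambda$. In particular $V(K_\lambda)<\infty$.

As $\lambda\to0$, Lemma 5, rescaled by $1-\lambda$, gives $V(K_\lambda)=\alpha V(\lambda K_\lambda)+w+o(1)$. Since $V(\lambda K_\lambda)=V(K_\lambda)+\log(1/\lambda)$, it follows that
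$$V(\lambda K_\lambda)=\gamma\big(\log(1/\lambda)+w\big)+o(1).\tag{13}$$

Take $\lambda=c+c^2$, $a=0$ and $r=\lambda(1-2\lambda)$. For small $c$ we have $K_\lambda\cap\bar B(0,r)=\lambda^2K_\lambda$, and
$$V(\lambda^2K_\lambda)+\log r=\gamma(L+w)+o(1).$$
This proves (12), which is the first asymptotic formula of Theorem A(ii).

By (7), the modulus of the condenser defining $\operatorname{cap}(a,E,r)$ is always at most $v(c)+\log2$. In the example it is at least $\gamma(L+w)+\log2-o(1)$, by Lemma 4. This proves the second formula. ∎

## 5. Proof of Theorem B

### A one-dimensional lemma

**Lemma 6.** Let
$$0=s_0<\dots<s_{k-1}<T\le s_k,\qquad 0=s'_0<\dots<s'_{l-1}<T\le s'_l,$$
with all consecutive gaps at most $\Lambda$. There are weights $\nu_i,\nu'_j\ge0$ with $\sum\nu_i=\sum\nu'_j=T$ such that the following holds. If
$$N(s)=\sum_{s_i\le s}\nu_i-\sum_{s_j'\le s}\nu'_j,$$
then $\nu_i,\nu_j',|N|\le\min(\Lambda,T)$, and
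$$\gamma\Lambda\Big(\sum\nu_i^q+\sum(\nu'_j)^q\Big)+\int_{\mathbb R}|N|^q\le\Gamma\Lambda^qT.\tag{14}$$

*Proof.* Scale so that $\Lambda=1$. The two sequences cut $[0,T]$ into two families of closed intervals, denoted $I$ and $J$ respectively.

Let $y_1,\dots,y_k$ be the lengths of the intervals $I$. Put $y_0=y_{k+1}=0$ and $\nu_i=(y_i+y_{i+1})/2$. Define $\nu_j'$ in the same way. In the interior of $I\cap J$, $N$ is the midpoint of $I$ minus the midpoint of $J$. For $s\ge T$,
$$N(s)=\nu'_l\mathbf 1_{s<s'_l}-\nu_k\mathbf 1_{s<s_k}.$$
The pointwise bounds follow, and $\int_T^\infty|N|^q\le\nu_k^q+(\nu_l')^q$.

By convexity, and because $\nu_k^q=\alpha y_k^q/2$,
$$\gamma\sum\nu_i^q\le\gamma\sum y_i^q-y_k^q/2\le\gamma\sum y_i^q-\nu_k^q .$$
The same holds for the primed weights. So the left side of (14) is at most
$$\gamma\sum|I|^q+\gamma\sum|J|^q+\int_0^T|N|^q.\tag{15}$$

Put $Q=\sum|J|(1-|J|)$. We claim that
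$$\int_0^T\big(N^2-\tfrac14\big)\le Q/4.\tag{16}$$
Fix $I$ and translate it to $[-h,h]$, where $h\le\frac12$. If $I$ contains no endpoint of any $J$, then $I$ lies in a single $J$, and $|N|\le\frac12$ almost everywhere on $I$.

Otherwise let $-\zeta\le\xi$ be the first and last such endpoints in $I$, and put $S=\xi+\zeta\in[0,1]$. If $\xi<h$, the interval $J$ starting at $\xi$ has its midpoint in $[0,\xi+\frac12]$. The symmetric statement holds on the left. For $J\subset[-\zeta,\xi]$ we have $\int_JN^2\le\int_Jx^2\,dx$. Thus $\int_IN^2\le g(\xi)+g(\zeta)$, where
$$g(x)=(h-x)(x+\tfrac12)^2+\tfrac13x^3=\tfrac h4+(h-\tfrac14)x-(1-h)x^2-\tfrac23x^3 .$$
Since $\xi^3+\zeta^3\ge0$ and $\xi^2+\zeta^2\ge S^2/2$,
$$\int_I\big(N^2-\tfrac14\big)\le\tfrac14S(1-S)\le\tfrac14\sum_{J\subset I}|J|(1-|J|).$$
Summing over $I$ proves (16).

Concavity of $x^{q/2}$ gives $|N|^q\le2^{-q}+q2^{1-q}(N^2-\frac14)$. By (16), $\int_0^T|N|^q\le2^{-q}T+Q$.

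Next, $1-y^p\ge p(1-y)$ on $[0,1]$, and $\gamma p\ge1$. Hence $\gamma\sum|J|^q\le\gamma T-Q$. Finally, $\sum|I|^q\le T$. So (15) is at most $\Gamma T$. ∎

### The lower bounds

Normalize so that $d(E,F)=2$ is attained at points $a\in E$ and $-a\in F$, with $|a|=1$. Then $|x|\ge1$ on $E\cup F$, and $d(E),d(F)\ge2t$. Let $u$ be admissible for $M(E,F)$, with $D=D(u)<\infty$.

**Proof of (4).** By (F1), there are spheres about $a$ and $-a$, with radii in $(\frac12,1)$, on which $u$ oscillates by at most $CD^{1/n}$. By (F2) in $B(0,2)$, the same is true on their union.

Apply (5) inside each sphere, to $u$ and to $1-u$ respectively. Bound the moduli by (7) and Lemma 2(a) with $\rho=\min(t,\frac12)$. This gives
$$1\le D^{1/n}\Big(2\big(\gamma\Lambda+\log^+(1/t)\big)^{1/q}+C\Big),$$
which implies (4).

**Proof of (3).** Put $T=\log t-2$, and suppose first that $T>0$.

*Step 1: choice of scales.* The compact set $\Sigma=\{\log|x|:x\in E\}$ has minimum $0$ and maximum at least $\log t$. Let $(\log\rho,\log\rho')$ be one of its gaps. No point of $E$ has distance from $a$ in $(\rho+1,\rho'-1)$, and $\rho'-1\le d(E)$. Uniform perfectness gives $c(\rho'-1)/2\le\rho+1$. Hence $\rho'\le5\rho/c$, so all gaps have length at most $\Lambda-2$.

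Put $s_0=0$. While $s_i<T$, let $s_{i+1}$ be the largest element of the nonempty set $\Sigma\cap[s_i+2,s_i+\Lambda]$. By maximality, $s_{i+2}>s_i+\Lambda$. So there are at most $2T/\Lambda+3$ points $s_i$. Choose $x_i\in E$ with $\log|x_i|=s_i$. Construct $s'_j$ and $x_j'$ from $F$ in the same way.

*Step 2: estimates near the chosen points.* Let $m(s)$ be the mean of $u$ on the sphere $\log|x|=s$. Put
$$\varepsilon_i=D\big(u;\{\,|\log|x|-s_i|<2\}\big)^{1/n},$$
and define $\varepsilon'_j$ likewise. Each sequence of scales is $2$-separated, so $\sum\varepsilon_i^n+\sum(\varepsilon_j')^n\le4D$.

By (F1), there is a ball $B_i$ about $x_i$, with radius in $(|x_i|/4,|x_i|/2)$, on whose boundary $u$ oscillates by at most $C\varepsilon_i$. Choose $B'_j$ about $x'_j$ similarly. Put
$$\tau_i=\min\Big\{\min_{\partial B_i}u,\ \min_{|s-s_i|\le2}m(s)\Big\},\qquad \tau'_j=\max\Big\{\max_{\partial B'_j}u,\ \max_{|s-s'_j|\le2}m(s)\Big\},$$
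$$U_i=B_i\cap\{u<\tau_i\},\qquad U_j'=B_j'\cap\{u>\tau_j'\}.$$
By (F2), $m(s_i)\le\tau_i+C\varepsilon_i$ and $m(s_j')\ge\tau_j'-C\varepsilon_j'$.

Since $|x_i|\le1+d(E)\le2d(E)$, Lemma 2(a) and (7) give
$$\operatorname{mod}\big(B_i,E\cap\bar B(x_i,|x_i|/4)\big)\le\gamma\Lambda .$$
The same holds for $F$. By (5),
$$\begin{aligned}m(s_i)&\le(\gamma\Lambda)^{1/q}D(u;U_i)^{1/n}+C\varepsilon_i,\\ 1-m(s'_j)&\le(\gamma\Lambda)^{1/q}D(u;U'_j)^{1/n}+C\varepsilon'_j.\end{aligned}\tag{17}$$

Let $H$ be the set of real numbers at distance at least $1$ from all the $s_i$ and $s'_j$. Put $U_*=\{x:\log|x|\in H\}$. By (F1), $\int_H|m'|^n\le D(u;U_*)$.

The sets $U_*,U_i,U_j'$ are pairwise disjoint. Indeed, $B_i\subset\{|\log|x|-s_i|<1\}$, and similarly for $B_j'$, so only pairs $U_i,U_j'$ need checking. If $B_i$ meets $B'_j$, then $|s_i-s_j'|<2$. Hence $\tau_i\le m(s'_j)\le\tau'_j$, and $U_i\cap U_j'=\emptyset$.

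*Step 3: summation.* Take the weights of Lemma 6. Integration by parts gives
$$T=\sum\nu_i\,m(s_i)+\sum\nu'_j\big(1-m(s'_j)\big)+\int N\,m'\,ds .$$
By (F1), $\int_{\mathbb R\setminus H}|m'|\le2\big(\sum\varepsilon_i+\sum\varepsilon'_j\big)$. Insert (17), and apply Hölder's inequality using (14) and the disjointness just proved:
$$T\le(\Gamma\Lambda^qT)^{1/q}D^{1/n}+C\min(\Lambda,T)\Big(\sum\varepsilon_i+\sum\varepsilon_j'\Big).$$
The last term is at most
$$C\min(\Lambda,T)\,(T/\Lambda+1)^{1/q}D^{1/n}\le C(\Lambda^{q-1}T)^{1/q}D^{1/n}.$$
Divide by $T^{1/q}$ and take $n$th powers:
$$T\le\Gamma^{n-1}\Lambda^n\big(1+C\Lambda^{-1/q}\big)D .$$

For every $t>0$ we have $\log(1+t)\le\max(T,0)+3\min(1,t)$. Also (4) implies $\min(1,t)\le C\Lambda^{n-1}D$. Combining these estimates proves (3).

If $G$ is bounded and $E\subset G$, then $d(\partial G)\ge d(E)$ and $\operatorname{cap}(G,E)\ge M(E,\partial G)$. Thus (3) gives
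$$s(n,c)\ge(1-o(1))\,\omega\,\Gamma^{1-n}L^{-n}.$$

### Sharpness

Let $c$ be small, and put $\lambda=5c$ and $\ell=\log(1/\lambda)$. For a large integer $k$, define subsets of the line $\mathbb Re$ by
$$P_0=[1,2],\qquad P_j=\lambda^{-j}(1+\lambda K_\lambda)\ \ (1\le j\le k),\qquad E=\bigcup_{j=0}^kP_j,\qquad E'=\lambda^{-1/2}E.$$
Then $G=B(0,\lambda^{-k-1})\setminus E'$ is a domain containing $E$, and $\partial G=E'\cup S(0,\lambda^{-k-1})$.

For each $a\in P_j$ and each integer $i\ge-k$, some point of $E$ has distance from $a$ in $[\lambda^i/2,2\lambda^i]$:

- If $i>-j$, or $i=j=0$, such a point lies in $P_j$.
- If $i=-j<0$, take the point $1$.
- If $i<-j$, take the point $\lambda^i$.

So for every $r\le2\lambda^{-k-1}$, some distance from $a$ lies in $[\lambda r/4,r)$. By dilation the same holds in $E'$. The condition at points of the sphere is immediate. Hence $E,\partial G\in\mathrm{UP}_n(c)$. Moreover,
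$$\log\big(1+d(E)/d(E,\partial G)\big)\ge(k-1)\ell.$$

Put $\theta=\gamma/\Gamma$, so that $1-2\theta=2^{-q}/\Gamma$. Define a radial function by giving it

- the value $0$ for $|x|\le2$;
- the value $1$ for $\frac12\le\lambda^{1/2}|x|\le2$ and for $|x|\ge\lambda^{-k-1}$;
- the value $\theta$ for $\frac12\le\lambda^j|x|\le2$, where $1\le j\le k$;
- the value $1-\theta$ for $\frac12\le\lambda^{j+1/2}|x|\le2$, where $1\le j\le k$;

and by interpolating linearly in $\log|x|$.

For $1\le j\le k$, the condenser $(B(\lambda^{-j}e,\lambda^{-j}/2),P_j)$ is similar to $(B(0,\frac12),\lambda K_\lambda)$. By (7), (13) and Lemma 4, its modulus is $\gamma\ell+O(1)$. In each of these balls, replace the constant $\theta$ by $\theta f$, where $f$ is a nearly extremal function of the condenser. In the corresponding balls for $E'$, replace $1-\theta$ by $1-\theta f$.

The resulting function vanishes on $E$ and equals $1$ off $G$. Apart from three end intervals, whose cost is independent of $k$, each of the $k$ periods contributes to $D$ at most
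$$(1+o(1))\Big[2\theta^n(\gamma\ell)^{1-n}+2(1-2\theta)^n(\ell/2)^{1-n}\Big]=(1+o(1))\,\Gamma^{1-n}\ell^{1-n}.$$
Here we used $n-qn=-q$. The $o(1)$ refers to $c\to0$ and is independent of $k$. Letting $k\to\infty$ in (2) gives
$$s(n,c)\le(1+o(1))\,\omega\,\Gamma^{1-n}\ell^{-n}.$$
Since $\ell\sim L$, Theorem B is proved. ∎

## 6. Proof of Theorem C

The earlier dimension bounds select a Cantor subset. We instead merge the members of an arbitrary cover.

Put $K=1/c$. The assumption $0<s\le s_c$ gives $s<1$ and
$$(K+1)^s\le2,\qquad(2K+3)^s\le3.$$

**Claim.** Let $0<r\le d(X)/2$. If finitely many sets $U_i$ cover $\bar B(a,r)$, and $d_i>0$ satisfy $d(U_i)\le d_i$, then $\sum d_i^s\ge(r/(K+1))^s$.

We use induction on the number of sets, simultaneously for all $r$. With no sets the statement is vacuous, since the ball is nonempty. We may assume that all $U_i$ are nonempty.

Let $\delta=\min d_i$, and let $U$ be the corresponding set. If $(K+1)\delta\ge r$, we are done. Otherwise $K\delta<d(X)/2$. So for every $x\in U$ we can choose $x'\in X$ with $\delta<d(x,x')<K\delta$. Necessarily $x'\notin U$.

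*Case 1: some $x'$ lies outside $\bar B(a,r)$.* Then $U$ misses $\bar B(a,r-(K+1)\delta)$, so the remaining sets cover that ball. By induction and the subadditivity of $x^s$,
$$\sum d_i^s\ge\delta^s+\Big(\frac r{K+1}-\delta\Big)^s\ge\Big(\frac r{K+1}\Big)^s.$$

In the other cases, assign each $x'$ to a member of the cover that contains it.

*Case 2: all the $x'$ are assigned to the same set $U_j$.* Then $d(U\cup U_j)\le K\delta+d_j$. The function $y\mapsto(K\delta+y)^s-y^s$ is decreasing, and $d_j\ge\delta$. Therefore
$$(K\delta+d_j)^s-d_j^s\le\big((K+1)^s-1\big)\delta^s\le\delta^s.$$
Merging $U$ and $U_j$ does not increase the sum, and induction applies.

*Case 3: two different sets $U_j,U_k$ occur.* Then
$$d(U\cup U_j\cup U_k)\le(2K+1)\delta+d_j+d_k.$$
By the same monotonicity in $d_j$ and in $d_k$,
$$\big((2K+1)\delta+d_j+d_k\big)^s-d_j^s-d_k^s\le\big((2K+3)^s-2\big)\delta^s\le\delta^s.$$
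Merge the three sets and apply induction. This proves the claim.

Any countable cover can be enlarged to an open cover at arbitrarily small cost. By compactness, the claim gives the content bound, and hence $\dim_HX\ge s_c$.

**Sharpness.** For $y\ge4$ we have $y^{\log_23}\ge2y+1$: equality holds at $y=4$, and the left side has derivative greater than $2$ from there on. Taking $y=K+1$ shows that $s_c=\log2/\log(1+1/c)$ for $c\le1/3$.

Choose $\lambda$ with $c/(1+c)<\lambda<1/2$. Give $X=\{0,1\}^{\mathbb N_0}$ the metric
$$d(x,y)=(1-\lambda)\sum_{k\ge0}\lambda^k|x_k-y_k| .$$
This space is compact and has diameter $1$. The set of distances from any of its points is exactly $K_\lambda$. Every gap of $K_\lambda$ has the form $(z+\lambda^{k+1},\,z+(1-\lambda)\lambda^k)$ with $z\ge0$. The ratio of its endpoints is therefore at most $(1-\lambda)/\lambda<1/c$. So $X$ is $c$-uniformly perfect.

For every $k$, $X$ is covered by $2^k$ sets of diameter $\lambda^k$. Hence $\dim_HX\le\log2/\log(1/\lambda)$. Letting $\lambda\downarrow c/(1+c)$ proves optimality for $c\le 1/3$.

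In $\mathbb R^n$, the sets $K_\lambda$ with $\lambda\downarrow c$ give the upper bound $\log2/\log(1/c)$. ∎
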